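\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Vs{{\tilde V}}
\def\ph{\varphi}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Classification of simplicial reflexive polytopes\\ by symmetry defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symmetry defect of a simplicial reflexive polytope is the codimension of the space spanned by its pairs of opposite vertices. The pseudo-symmetric polytopes classified by Nill have defect zero. We classify all simplicial reflexive polytopes of defect at most one. For every $k$ we show that those of defect $k$ arise from finitely many families by adding del Pezzo and pseudo-del Pezzo factors and refining the lattice. As an application, a smooth Fano $d$-polytope with $3d-j$ vertices splits into hexagons and a factor of dimension at most $21j$. This replaces a quadratic bound of Assarf and Nill by a linear one. We also extend their theorem to the singular case.
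\end{abstract}

\section*{Introduction}

Simplicial reflexive polytopes describe the $\Q$-factorial Gorenstein toric Fano varieties \cite{Bat94}. The nonsingular varieties belong to the \emph{smooth Fano polytopes}, in which each facet is spanned by a lattice basis. In high dimensions neither class can be listed, but symmetry makes them tractable.

For a lattice basis $e_1,\dots,e_n$ put $s_n=e_1+\dots+e_n$. For even $n$, the \emph{del Pezzo} and \emph{pseudo-del Pezzo} polytopes are the smooth Fano polytopes
\[V_n=\conv(\pm e_1,\dots,\pm e_n,\pm s_n),\qquad \Vs_n=\conv(\pm e_1,\dots,\pm e_n,s_n).\]
Voskresenskij and Klyachko \cite{VK85} decomposed centrally symmetric smooth Fano polytopes into segments and del Pezzo polytopes. Ewald \cite{Ewa88} needed only a pair of opposite facets, a property called \emph{pseudo-symmetry}, and found the $\Vs_n$ as the only further factors. Nill \cite{Nil06}, extending work of Wirth, passed to the singular case: \emph{a pseudo-symmetric simplicial reflexive polytope splits uniquely into a centrally symmetric reflexive crosspolytope, del Pezzo polytopes and pseudo-del Pezzo polytopes.}

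Call a vertex $v$ of $P$ \emph{symmetric} if $-v$ is a vertex too. The \emph{(symmetry) defect} of $P$ is the codimension of the span of the symmetric vertices. A pair of opposite facets forces defect zero, and a pair of opposite ridges forces defect at most one. For \emph{smooth} Fano polytopes, Casagrande \cite{Cas03} determined the vertices lying in this span. She deduced that Ewald's conclusion holds in defect zero, and that in defect one the variety is isomorphic in codimension one to a toric bundle over $\mathbb P^1$. We know of no earlier result of this kind for singular varieties beyond \cite{Nil06}. Our main theorem allows singularities and arbitrary defect.

\begin{theorem}\label{intro}
Let $P$ be a simplicial reflexive polytope of defect $k$. Then $P$ splits uniquely into del Pezzo polytopes, pseudo-del Pezzo polytopes, and a polytope $P_0$ without such factors, and $P_0$ has at most $2\dim P_0+10k$ vertices. Moreover:
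\begin{enumerate}
\item If $k=0$, then $P_0$ is a centrally symmetric crosspolytope. It is classified by an even binary code.
\item If $k=1$, then $P_0$ is classified by an even binary code and one entry of an explicit list, which consists of ten series and three exceptional polytopes.
\item For every $k$, up to linear isomorphism, $P_0$ lies in one of finitely many families that depend only on $k$. Each family is generated from one polytope by the operation that turns $V_n$ into $V_{n+2}$.
\end{enumerate}
\end{theorem}

The case $k=0$ is already Nill's theorem under Casagrande's weaker hypothesis. For $k\ge2$ we prove finiteness but do not list the families.

\smallskip
We give two applications.
\begin{itemize}
\item We count the polytopes of defect one up to dimension five.
\item A simplicial reflexive $d$-polytope has at most $3d$ vertices \cite{Cas06}. Assarf and Nill \cite{AN16} showed that a smooth Fano polytope with $3d-j$ vertices splits into hexagons $V_2$ and a factor of dimension at most $15j^2+37j+1$. They left open whether there is a linear bound, and whether their theorem extends to simplicial reflexive polytopes. We answer both questions affirmatively, with the bound $21j$ in the smooth case and $40j^2+121j$ in general. The bound $3j$ conjectured in \cite{AJP14} is not reached.
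\end{itemize}

As in \cite{Nil06}, we argue on the dual polytope and start from \cite[Lemma 5.5]{Nil05}. Evaluating a sum of vertices at a well-chosen facet is the method of Casagrande \cite{Cas06} and \O bro \cite{Obr08}. The main new tool is Lemma \ref{walls}, on faces that become linearly dependent modulo the symmetric vertices.

Section 1 collects preliminaries. Section 2 gives the precise form of Theorem \ref{intro}, Section 3 the proofs, and Section 4 the applications.

\section{Basic notions and preliminary results}

\subsection*{The notation}

Let $M\cong\Z^d$ and $N$ be dual lattices. We regard $m\in M_\R$ as a linear function $m(u)$ on $N_\R$. The polytope $P\subset M_\R$ is always simplicial with $0$ in its interior, and
\[Q=\{u\in N_\R: t(u)\ge-1\text{ for all vertices $t$ of }P\}\]
is its dual. \emph{Isomorphisms} respect the lattice, while \emph{linear isomorphisms} need not.

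We call $P$ \emph{admissible} if its vertices take integer values at the vertices of $Q$. Let $M_0(P)$ be the group generated by the vertices of $P$. An admissible $P$ is reflexive for exactly those lattices $M\supseteq M_0(P)$ whose elements are integral at the vertices of $Q$. There are finitely many reflexive polytopes in each dimension, up to isomorphism \cite{LZ91,Bat94}.

\begin{lemma}\label{crit}
Let $(a_i)$ be a finite family of nonzero vectors such that $\{u:a_i(u)\ge-1\ \forall i\}$ is bounded. Suppose that at each vertex of this polytope all $a_i$ are integers and exactly $d$ of them equal $-1$. Then the $a_i$ are distinct and are the vertices of an admissible polytope.
\end{lemma}

\begin{proof}
The minimum of $a_i$ is a negative integer, hence $-1$. It is attained at a vertex where only $d$ inequalities are equalities. So each $a_i$ defines its own facet, and the polytope is simple.
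\end{proof}

\subsection*{Free sums and lattices}

If $P_1,P_2$ span complementary subspaces, then $\conv(P_1\cup P_2)$ is their \emph{free sum}, and they are its \emph{summands}. It \emph{splits} into these \emph{factors} if the lattice is the direct sum of its parts in the two subspaces. The finest decomposition into summands is unique, since it is given by the connected components of the matroid of the vertices.

Let $\Lambda(P)$ be the set of $m\in M_\R$ with $m(u)-m(u')\in\Z$ for all vertices $u,u'$ of $Q$. If $P$ is reflexive, then $M_0(P)\subseteq M\subseteq\Lambda(P)$. Both $M_0$ and $\Lambda$ are additive under free sums. Hence a summand with $\Lambda=M_0$ is a factor, whatever the lattice.

This applies to $V_n$ and $\Vs_n$. Their duals are obtained by cutting $[-1,1]^n$ with $|s_n|\le1$, respectively $s_n\ge-1$, and each dual basis vector $e_i^*$ is a difference of two vertices. For a segment $[-w,w]$ we have $\Lambda=\frac12\Z w$.

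\subsection*{Inflation}

\begin{definition}
Let $A\subset M_\R$ be a finite family of nonzero vectors containing $\pm v$. Its \emph{inflation} at $v$ is the family in $M_\R\oplus\R v'\oplus\R v''$ in which $\pm v$ is replaced by
\[\pm v',\quad\pm v'',\quad\pm(v-v'-v'').\]
\end{definition}

We apply this to vertex sets. Inflation turns $V_n$ into $V_{n+2}$ and $\Vs_n$ into $\Vs_{n+2}$. It may destroy admissibility, but its inverse does not.

\begin{lemma}\label{deflate}
If an inflation of $A$ is the vertex set of an admissible polytope, then so is $A$, and the two defects agree.
\end{lemma}

\begin{proof}
The face $\{v'=1,\ v''=-1\}$ of the dual of the inflation is a translate of $\{u:a(u)\ge-1\ \forall a\in A\}$. On this face $v-v'-v''$ equals $v$. Now apply Lemma \ref{crit}. Inflation enlarges both the ambient space and the span of the symmetric vertices by $\R v'\oplus\R v''$.
\end{proof}

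\section{The main theorems}

\subsection*{Classification in defect zero and one}

\begin{definition}\label{cores}
Let $e_1,\dots,e_n,g$ be a basis of $\R^{n+1}$. A \emph{core} is the convex hull of $\pm e_1,\dots,\pm e_n,g$ and the further vertices in one row of the following table. Some cores have a \emph{marked} vertex $w_0$.
\[
\begin{array}{c|l|l|l}
\text{type}&n&\text{further vertices}&w_0\\\hline
1&\text{odd}&s_n-g&e_1\text{ if }n=1\\
2&\text{even}&e_1-g,\ \ s_n,\ \ -s_n&\\
3&\text{even}&e_1-g,\ \ s_n&\\
4&\text{even}&e_1-g,\ \ -s_n&\\
5&\text{even}&s_n-g,\ \ s_n&\\
6&\text{odd},\ \ge3&s_n-g,\ \ -s_{n-1}&\\
7&\text{even},\ \ge4&s_{n-1}-g,\ \ -s_n&\\
8&\text{even}&2s_n-g&g\\
9&\text{even}&2s_n-g,\ \ -s_n&g\\
10&\text{odd}&s_n-g,\ \ -s_n-g&\\
11&2&\frac12s_2-g&e_1\\
12&1&e_1-2g&e_1\\
13&1&e_1-2g,\ \ g-e_1&
\end{array}
\]
Here $n\ge1$. Let $Y$ be a core or $\{0\}$, and let $r\ge0$. Put $\mathcal I=\{0,1,\dots,r\}$ if $Y$ is marked and $\mathcal I=\{1,\dots,r\}$ otherwise. An \emph{even code} is a subspace $\Gamma\subseteq\mathbb F_2^{\mathcal I}$ whose words, viewed as subsets of $\mathcal I$, have even size.

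We write $P(Y,r,\Gamma)$ for the free sum of $Y$ and $r$ segments $[-w_i,w_i]$, $1\le i\le r$. Its lattice is generated by the vertices and the points $\frac12\sum_{i\in\gamma}w_i$ for $\gamma\in\Gamma$.
\end{definition}

\begin{theorem}\label{small}
The simplicial reflexive polytopes of defect zero, respectively one, are exactly those which split into del Pezzo polytopes, pseudo-del Pezzo polytopes and one polytope $P(Y,r,\Gamma)$ with $Y=\{0\}$, respectively $Y$ a core. A complete set of invariants consists of the (pseudo-)del Pezzo factors, the type and dimension of $Y$, the number $r$, and $\Gamma$ up to permutations of $1,\dots,r$.
\end{theorem}

In particular, defect zero is equivalent to pseudo-symmetry. For $Y=\{0\}$ the codes carry the same information as the Wirth matrices of \cite{Nil06}. Types 1--7 are the smooth cores; they make Casagrande's description \cite{Cas03} explicit, and for type 1 see also \cite{ST22}.

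\subsection*{Classification in arbitrary defect}

\begin{theorem}\label{split}
A simplicial reflexive polytope of defect $k$ splits uniquely into (pseudo-)del Pezzo polytopes and a polytope $P_0$ without such factors. At most $4k$ vertices of $P_0$ lie outside the span of its symmetric vertices, and $P_0$ has at most $2\dim P_0+10k$ vertices.
\end{theorem}

The linear order in $k$ is optimal: the free sum of $k$ cores of type 2 has $2\dim P_0+2k$ vertices.

Let $v_1,\dots,v_c$ be symmetric vertices of a polytope $P'$, taken from different pairs. For $m\in\N^c$ let $P'(m)$ arise by inflating $m_i$ times at $v_i$. Thus $\pm v_i$ is replaced by $2m_i+1$ pairs whose representatives add up to $v_i$. We call $\{P'(m):m\in\N^c\}$ a \emph{family}; $c=0$ is allowed.

\begin{theorem}\label{finite}
For every $k$ there are finitely many families, all of whose members are admissible of defect $k$, such that every simplicial reflexive polytope of defect $k$ without (pseudo-)del Pezzo factor is linearly isomorphic to a member of one of them.
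\end{theorem}

\section{Proof of the main theorems}

Let $P$ be admissible of defect $k$. Unless lattices are under discussion we take $M=M_0(P)$. Let $S$ be the set of symmetric vertices and $L=\lin S$. Vertices in $L$ are \emph{inner}. The others are \emph{outer} and form the set $T$.

A vertex $t$ of $P$ is \emph{tight} at $u\in Q$ if $t(u)=-1$. A set $G$ of vertices is a \emph{face} if it is the vertex set of a face of $P$. Equivalently, the set $Q_G\subseteq Q$ where all of $G$ is tight is nonempty.

\subsection*{The key lemmas}

Let $u$ be a vertex of $Q$. The vertices tight at $u$ form a basis $B=B(u)$ of $M_\R$. For $b\in B$, let $u+\ph_b$ be the other end of the edge at $u$ along which $b$ stops being tight. Let $\nu(b)$ be the vertex that becomes tight there. Then $\ph_b\in N$, the number $\alpha_b=b(\ph_b)$ is a positive integer, and
\[m=\sum_{b\in B}\frac{m(\ph_b)}{\alpha_b}\,b\qquad(m\in M_\R).\]
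The coefficients are the \emph{coordinates} of $m$ at $u$; their sum is $-m(u)$. We put $\supp(m)=\{b:m(\ph_b)\ne0\}$ and $I(m)=\{b:m(\ph_b)<0\}$. A symmetric vertex either lies in $\pm B$ or vanishes at $u$. In the second case we call it \emph{neutral}.

\begin{lemma}[cf.\ {\cite[Lemma 5.5]{Nil05}, \cite[Lemma 3.1]{Nil06}}]\label{edge}\
\begin{enumerate}
\item[(a)] If $t$ is a vertex of $P$ with $t(u)=0$, then $I(t)=\nu^{-1}(t)\ne\emptyset$, and $t(\ph_b)=-1$ for $b\in I(t)$.
\item[(b)] If $b\in B$ is symmetric, then $\alpha_b\le2$, with equality exactly if $\nu(b)=-b$.
\item[(c)] If $v$ is neutral and $b\in\supp(v)$, then $v(\ph_b)=\pm1$ and $\nu(b)=\pm v$. If $b$ is symmetric, then $\alpha_b=1$. Neutral vertices from different pairs have disjoint supports.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $t(\ph_b)=t(u+\ph_b)$ is an integer $\ge-1$, with equality exactly if $t=\nu(b)$. The coordinates of $t\neq0$ sum to zero, so one is negative. For (b) note that $\alpha_b-1=b(u+\ph_b)\le1$. For (c) apply (a) to $\pm v$ and use (b).
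\end{proof}

The next lemma has a smooth counterpart in \cite{Cas03}.

\begin{lemma}\label{exchange}
For each face $G$ there is a vertex $u$ of $Q_G$ at which all neutral vertices have support in $G\cup S$. If $G$ spans $M_\R/L$, then $B(u)\subseteq G\cup S$.
\end{lemma}

\begin{proof}
Choose $u$ with $|B(u)\cap S|$ maximal. If $b\notin G\cup S$ were in the support of a neutral vertex, then $u+\ph_b$ would be a better choice. So the span of $B(u)\cap(G\cup S)$ contains $L$ and $G$, which gives the second claim.
\end{proof}

Let $Z\subseteq S$ be a minimal linearly dependent set that contains no opposite pair, and let $u$ be any vertex of $Q$. Some $v\in Z$ is neutral. Evaluating the dependency at $\ph_b$ for $b\in\supp(v)$ shows that $Z$ contains $b$ or $-b$. So, up to signs, $Z=\{v\}\cup\supp(v)$. By Lemma \ref{edge}(c), $v$ is a signed sum of the elements of $\supp(v)$, and their number is even because $v(u)=0$. By the same lemma, two such sets $Z$ consist either of the same pairs or of disjoint sets of pairs.

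Therefore $L$ has a basis $E\subseteq S$ with disjoint subsets $W$ of even size, the \emph{closed blocks}, such that $S$ consists of $\pm E$ and the vertices $\pm t_W$, where $t_W=\sum_{e\in W}e$. We write $e^*\in L^*$ for the dual basis.

A \emph{wall} is a face $C$ without symmetric vertices that is minimally linearly dependent modulo $L$. It either consists of one inner vertex, or of at least two outer vertices; in the second case we call it \emph{outer}.

\begin{lemma}\label{walls}
Let $C$ be a wall.
\begin{enumerate}
\item[(a)] There are signs $\epsilon_g$, positive integers $a_g$, and a set $E_C\subseteq E$ meeting no closed block, with
\[s_C:=\sum_{g\in C}\frac{\epsilon_g}{a_g}\,g=\sum_{e\in E_C}\pm e.\]
The number $c_C=\sum\epsilon_g/a_g$ is an integer with $|c_C|<|E_C|$ and $c_C\not\equiv|E_C|\pmod 2$.
\item[(b)] If $C'\ne C$ is a wall and $C\cup C'$ is a face, then $C\cap C'=\emptyset$ and $E_C\cap E_{C'}=\emptyset$.
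\item[(c)] At every vertex of $Q_C$, each $g\in C$ lies in the support of a neutral vertex.
\item[(d)] If $t$ is a non-symmetric vertex and $C\cup\{t\}$ is not a face, then $t\ge1$ on $Q_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be a face without symmetric vertices, and choose $u$ as in Lemma \ref{exchange}. Let $v_1,\dots,v_l$ represent the neutral pairs whose support meets $G$. Write $v_i=p_i+q_i$ with $p_i\in\lin G$ and $q_i\in\lin(B\cap S)$. Then $L$ is spanned by $B\cap S$ and the $p_i$, so $L\cap\lin G$ is spanned by the $p_i$. These have disjoint supports. Hence their supports are exactly the walls contained in $G$.

By Lemma \ref{edge}(c), $p_i=v_i-q_i$ has coordinates $\pm1/\alpha_g$, and $q_i$ is a signed sum of elements of $B\cap S$. The pairs occurring in $v_i-q_i$ are different for different $i$. None of them belongs to a set $Z$ as above, since such a set consists of one neutral vertex and its entirely symmetric support. Finally $-p_i(u)=q_i(u)$ is a sum of signs, one for each pair in $v_i-q_i$ other than $\pm v_i$. Taking $G=C$ gives (a), and taking $G=C\cup C'$ gives (b).

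For (c), note that $s_C\in L$ and $s_C(\ph_g)\ne0$. So some symmetric vertex is nonzero on $\ph_g$, and it cannot lie in $\pm B$.

For (d), $t$ is a nonnegative integer at each vertex $u$ of $Q_C$. If $t(u)=0$, then $t=\nu(b)$ for some $b$. By (c) we have $b\notin C$. But then $C\cup\{t\}$ is tight at $u+\ph_b$, a contradiction.
\end{proof}

Call a wall \emph{positive} if all $\epsilon_g$ agree. We then take them to be $+1$, so that $c_C\ge1$. Let $\pi:N_\R\to L^*$ be the restriction map and $R=\pi(Q)$.

\begin{lemma}\label{proj}
The polytope $R$ is defined by $v\ge-1$ for $v\in S$ and $s_C\ge-c_C$ for the positive walls $C$. If $u\in Q$ and $s_C(u)=-c_C$ for a positive wall $C$, then $u\in Q_C$. Moreover $\pm e^*\in R$ for all $e\in E$.
\end{lemma}

\begin{proof}
The polytope $R$ is dual to $P\cap L$. A vertex of $P\cap L$ lies in the relative interior of a face $G$ such that $L\cap\lin G$ is a line. So $G$ has, up to scaling, a unique dependency modulo $L$, and all its coefficients are positive. Thus $G$ is a symmetric vertex or a positive wall. This proves the first claim, and the other two follow at once.
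\end{proof}

\subsection*{The structure theorem}

In the smooth case, part (a) of the following result is due to Casagrande \cite{Cas03}.

\begin{proposition}\label{structure}
After changing signs in $E$, there are disjoint subsets $W\subseteq E$ of even size, called \emph{blocks}, among them the closed blocks, with the following properties. Put $t_W=\sum_{e\in W}e$.
\begin{enumerate}
\item[(a)] The inner vertices are $\pm E$, all $t_W$, and $-t_W$ for closed $W$.
\item[(b)] If $C$ is an outer wall and $E_C$ meets a block $W$, then $t_W\ge1$ on $Q_C$.
\end{enumerate}
\end{proposition}

\begin{proof}
A non-symmetric inner vertex $t$ is a wall. As $1/a_t$ is an integer, $t$ is a signed sum over a set $E_t$ of even size that meets no closed block.

Suppose $t\ne t'$ are two such vertices with $E_t\cap E_{t'}\ne\emptyset$. By Lemma \ref{walls}(b),(d), we have $t'\ge1$ wherever $t$ is tight. For $e\in E_t$, one of the points $\pm e^*\in R$ has $t=-1$. Hence $e$ occurs in $t'$ with the opposite sign. By symmetry $t'=-t$, which is absurd. So the sets $E_t$ are disjoint, and we take them as the non-closed blocks. Part (b) follows from Lemma \ref{walls}(a),(b),(d).
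\end{proof}

Thus the convex hull of the inner vertices is a free sum of (pseudo-)del Pezzo polytopes, one for each block, and segments. We denote its dual by $\Pi\subset L^*$.

\subsection*{Proof of Theorem \ref{split}}

Existence and uniqueness of the splitting follow from Section 1, and $P_0$ has defect $k$. So assume that $P$ has no (pseudo-)del Pezzo summand. Put $\sigma=\sum_{t\in T}t$.

\medskip\noindent\emph{Step 1: $|T|\le4k$.}
We first make an observation at an arbitrary vertex $u$ of $Q$. Let $t$ be outer with $t(u)=0$, and let $b\in I(t)$ be symmetric. Then $\alpha_b=1$. At $u+\ph_b$ the vertex $b$ is neutral, with support $\{t\}\cup\supp(t)\setminus\{b\}$. A vertex that is neutral at $u$ does not have $b$ in its support, so it stays neutral with the same support. Applying Lemma \ref{edge}(c) at $u+\ph_b$ gives:
\begin{itemize}
\item[($*$)] All nonzero coordinates of $t$ at symmetric elements of $B(u)$ are $\pm1$, and $\supp(t)$ is disjoint from the support of every neutral vertex.
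\end{itemize}

Now choose a vertex $u$ with $\sigma(u)\le0$, and let $G=B\cap T$. This face spans $M_\R/L$. If it contains $w$ walls, then $|G|=k+w$ by Lemma \ref{walls}(b). The set $G_0$ of elements of $G$ in none of these walls has size at most $k-w$. Since $\sigma(u)\le0$, at most $|G|$ outer vertices are positive at $u$.

Consider the outer vertices $t$ with $t(u)=0$. By Lemma \ref{walls}(c) we have $I(t)\subseteq G_0\cup S$. The sets $I(t)$ are disjoint, so at most $|G_0|$ of them meet $G_0$. Let $T'$ be the set of the remaining $t$, those with $I(t)\subseteq S$. For $t\in T'$ the support meets $G$, and by ($*$) it does so only in $G_0$. Let $J(t)$ be the set of symmetric elements at which $t$ has a positive coordinate. The coordinates of $t$ sum to zero, so ($*$) gives $|J(t)|<|I(t)|$.

Let $t\ne t'$ be in $T'$, with $|I(t)|\ge|I(t')|$. There is some $b\in I(t)\setminus J(t')$, and then $t'(\ph_b)=0$. At $u+\ph_b$ the vertex $t'$ still vanishes and has the same coordinates, while $b$ is neutral. So ($*$), applied there to $t'$, shows that $\supp(t)\cap\supp(t')=\emptyset$. Hence $|T'|\le|G_0|$, and
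\[|T|\le2|G|+2|G_0|\le2(k+w)+2(k-w)=4k.\]

\medskip\noindent\emph{Step 2: moving away from the central fibre.}
Choose a vertex $\bar u$ of $Q\cap L^\perp$ with $\sigma(\bar u)\le0$. From now on $G\subseteq T$ denotes the set of vertices tight at $\bar u$. It spans $M_\R/L$, and
\begin{equation}\label{budget}
\sum_{t\in T}\bigl(1+t(\bar u)\bigr)\le4k.
\end{equation}
Call $x\in L^*$ \emph{liftable} if $s_C(x)=0$ for all walls $C\subseteq G$. These $s_C$ span $L\cap\lin G$. So a liftable $x$ has a unique extension $\tilde x\in N_\R$ that vanishes on $G$. We claim:
\begin{itemize}
\item[($**$)] If $x\in\Pi$ is liftable and $\bar u+\tilde x\notin Q$, then there are $0<\lambda<1$ and an outer wall $C$ with $\bar u+\lambda\tilde x\in Q_C$ and $s_C(x)\ne0$.
\end{itemize}
Indeed, take $\lambda$ maximal with $\bar u+\lambda\tilde x\in Q$. Some $t\in T\setminus G$ with $t(\tilde x)<0$ is tight at this point. The face $G\cup\{t\}$ contains a wall $C$ through $t$, and $s_C(x)=\pm t(\tilde x)/a_t$.

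\medskip\noindent\emph{Step 3: there are at most $4k$ blocks.}
As $t_W(\bar u)=0$, Proposition \ref{structure}(b) shows that $e^*$ is liftable whenever $e$ lies in a block. Write $\psi_e$ for its lift. Let $x$ be a signed sum of vectors $e^*$ taken from distinct blocks. Then $x\in\Pi$ and $\bar u+\tilde x\in Q$. For otherwise the wall in ($**$) has $E_C$ meeting a block $W$, and $t_W\le\lambda<1$ at a point of $Q_C$, against Proposition \ref{structure}(b).

Next we show $\psi_e\in N$ for $e\in W$. The point $\bar u-\psi_e\in Q$ shows that $G\cup\{t_W\}$ is a face. By Lemma \ref{exchange} it lies in some $B\subseteq G\cup\{t_W\}\cup S$. For $b\in B\cap\lin W$, evaluate the relation $t_W-\sum_{e'\in W}e'=0$ at $\ph_b$. One term is $\pm\alpha_b$. At most one other term is nonzero; it is neutral and has value $\pm1$. So $\alpha_b=1$. Since $\psi_e$ is integral on these $b$ and vanishes on the rest of $B$, it is an integral combination of the $\ph_b$.

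Every block $W$ contains an element $e_W$ such that $\psi_{e_W}$ is nonzero on some outer vertex. Otherwise the common kernel of the $\psi_e$, $e\in W$, would be a complement of $\lin W$ containing all vertices outside $\lin W$, and $W$ would give a summand. Choosing the signs in $x$ separately for each $t\in T$, we get
\[\sum_W|t(\psi_{e_W})|\le1+t(\bar u).\]
Summing over $t$ and using \eqref{budget} bounds the number of blocks by $4k$. So $P$ has at most $2(d-k)+2\cdot4k+4k=2d+10k$ vertices.\qed

\subsection*{Proof of Theorem \ref{finite}}

We keep the assumption on $P$ and the notation of Steps 2 and 3. Let $U=L\cap\lin T$, and for $e\in E$ let $\rho_e$ be the restriction of $e^*$ to $U$. We first bound the number of different $\rho_e$.

Let $x\in L^*$ be liftable and integral on $E$, with $\sum_{e\in E}|e(x)|\le2$. Then $\pm x/2\in\Pi$, and we claim that $\bar u\pm\tilde x/2\in Q$. Otherwise ($**$) gives a wall with $|c_C|=\lambda|s_C(x)|/2\in(0,1)$, although $c_C$ is an integer. Hence $|t(\tilde x)|\le2(1+t(\bar u))$ for $t\in T$.

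By Lemma \ref{exchange} there is a $B$ with $G\subseteq B\subseteq G\cup S$, so Lemma \ref{edge}(b) gives $2\tilde x\in N$. Thus $(2t(\tilde x))_{t\in T\setminus G}$ is an integer vector with at most $3k$ entries and, by \eqref{budget}, of $\ell^1$-norm at most $16k$. There are at most $2^{3k}\binom{19k}{3k}\le2^{22k}$ such vectors, and this vector determines $x|_U$.

There are at most $k$ walls $C\subseteq G$. Fix $e_C\in E_C$ for each. The sets $E_C$ are disjoint, so for every $e\in E$ either $e^*$ or some $e^*\pm e_C^*$ is liftable. Hence $\rho_e$ takes at most $(2k+1)2^{22k}$ values.

Suppose that
\[d>D(k):=k+2(4k+1)(2k+1)2^{22k}.\]
Then there are three elements $e_1,e_2,e_3\in E$ with the same $\rho_e$, which lie in one block or all lie outside the blocks. The functionals $e_1^*-e_3^*$ and $e_2^*-e_3^*$ vanish on $U$, so they have extensions vanishing on $T$. The common kernel of these extensions is a complement of $\lin(e_1,e_2)$. It contains $v=e_1+e_2+e_3$ and all vertices other than $\pm e_1,\pm e_2,\pm e_3$.

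So $P$ is an inflation at $v$ of a polytope of dimension $d-2$. By Lemma \ref{deflate}, the latter is admissible of defect $k$. It has no (pseudo-)del Pezzo summand, since its inflation would inherit one. By induction $P$ is linearly isomorphic to some $P'(m)$, where $P'$ is admissible of defect $k$ and $\dim P'\le D(k)$. There are only finitely many such $P'$ up to linear isomorphism.

Fix $P'$, and let $v_1,\dots,v_c$ represent all its symmetric pairs. Consider the set of $m\in\N^c$ for which the inflated vectors are the vertices of an admissible polytope. By Lemma \ref{deflate} this set is closed under lowering coordinates, and all these polytopes have defect $k$. By Dickson's lemma its complement has finitely many minimal elements. So membership depends only on the numbers $\min(m_i,m_0)$, for some constant $m_0$. The set is therefore a finite union of sets $a+\N^J$ with $J\subseteq\{1,\dots,c\}$. Each of them is a family generated by $P'(a)$.\qed

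\subsection*{Proof of Theorem \ref{small}}

For $k=0$ the linear type of $P$ is given by Proposition \ref{structure}, and the lattices are treated in Step 6. Let $k=1$, and let $h$ be a linear form with kernel $L$. It divides $T$ into nonempty sets $T_+$ and $T_-$. In Steps 1--4 we show that the summand containing $T$ is a core. The blocks and elements of $E$ that are not involved then form the other summands.

\medskip\noindent\emph{Step 1: heights.}
The outer walls are the edges $C=\{g,g'\}\subseteq T$ of $P$. Since $c_C$ is an integer, Lemma \ref{walls}(a) leaves three possibilities:
\begin{equation}\label{three}
\begin{array}{lll}
g-g'=a\,s_C\ \ (a\in\Z_{>0}),&c_C=0,&|E_C|\text{ odd};\\
g+g'=s_C,&c_C=2,&|E_C|\ge3\text{ odd};\\
g+g'=2s_C,&c_C=1,&|E_C|\text{ even}.
\end{array}
\end{equation}
In each case $|h(g)|=|h(g')|$. A vertex of $P$ that does not maximize $h$ has a neighbour with larger $h$. Hence $h$ has a constant value $p$ on $T_+$, and $T_+$ is a face. Any two of its elements form a wall, so $|T_+|\le2$ by Lemma \ref{walls}(b). Likewise $h=-q$ on $T_-$, and $|T_-|\le2$.

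For $g\in T$, Lemma \ref{exchange} gives a vertex $u_g$ of $Q$ with $g\in B(u_g)\subseteq\{g\}\cup S$. At $u_g$, any vertex $g'$ has coordinates in $\frac12\Z$ at the symmetric elements and coordinate $h(g')/h(g)$ at $g$. The sum of the coordinates is an integer. So $2p/q$ and $2q/p$ are integers, and $p/q\in\{\frac12,1,2\}$.

Suppose $C=T_+$ has two elements, and let $g'\in T_-$. Then $C\cup\{g'\}$ is not a face by Lemma \ref{walls}(b), so $g'\ge1$ on $Q_C$. The point $-h/p$ lies in the relative interior of $Q_C$, and there $g'=q/p$. Hence $p\le q$. If $p=q$, then $g'$ is constant on $Q_C$, so $g'\in\lin C$. All $t_W$ vanish at $-h/p$, so $E_C$ meets no block.

\medskip\noindent\emph{Step 2: no edge joins $T_+$ and $T_-$, and $|T|=2$ or $p\ne q$.}
Here $R=\Pi$ by Lemma \ref{proj}. We use the following fact.

\emph{Let $0\ne\ell\in L$ be integral and $\ge-1$ at the vertices of $\Pi$. Then $\ell$ is an inner vertex or $\frac12(\pm e\pm e')$ with $e\neq e'$ outside the blocks. If $\ell$ is odd at all vertices, then $\ell=\pm e$ with $e$ outside the blocks.}

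Indeed, the component of $\ell$ in each block or segment lies in the corresponding $\Lambda$. The minima of the components on $\Pi$ add up to $-1$. A nonzero component in a segment has minimum in $-\frac12\Z_{>0}$. A nonzero component in a block has minimum at most $-1$. Equality makes it a boundary lattice point of a smooth Fano polytope, hence a vertex. This gives the first claim. All the listed vectors other than $\pm e$ outside the blocks vanish at some vertex of $\Pi$, which gives the second.

We may assume $p\le q$. Then $T_-=\{g'\}$, by hypothesis or by Step 1, and $\pi$ maps the facet $Q_{\{g'\}}$ isomorphically onto $\Pi$. Each $g\in T_+$ is a nonnegative integer at the vertices of this facet.

If $p=q$, apply the fact to $\ell=g+g'$, which is nonzero because $g$ is not symmetric. If $\ell$ is a vertex outside the blocks, we get type 1 with $n=1$. If it is a vertex in a closed block, we get type 2, as $V_n$ is vertex-transitive. A vertex in a non-closed block gives types 3, 4, 5. A half-sum gives type 11.

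If $q=2p$, then $\ell=2g+g'$ is odd at all vertices, so $\ell=\pm e$. For $|T_+|=1$ this is type 12. For $T_+=\{g_1,g_2\}$, the difference $2(g_1-g_2)$ of the two vectors $\ell$ has even coefficients by \eqref{three}. So they are $e$ and $-e$, and we get type 13.

\medskip\noindent\emph{Step 3: $T=C$ is an edge.}
Write $c=c_C\in\{1,2\}$, and change signs so that $s_C=\sum_{e\in E_C}e$. If $E_C$ meets no block, \eqref{three} gives type 1 or 8. Otherwise let $t=t_W=\sum\tau_ee$ belong to a block that meets $E_C$, and put $o=|W\setminus E_C|$.

For $A\subseteq E_C$ with $|A|=c$, consider
\[x=-\sum_{e\in A}e^*-\sum_{e\in W\setminus E_C}\tau_ee^*.\]
The face $\{s_C=-c\}$ of $R$ is cut out of its hyperplane by those inequalities of Lemma \ref{proj} that are equalities somewhere on it. These come from $S$ and from blocks disjoint from $E_C$, and $x$ satisfies them. So $x\in\pi(Q_C)$, and $t(x)\ge1$. That is,
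\[\sum_{e\in A}\tau_e\le-1-o\quad\text{for all such }A.\]
For $c=1$ this means $t=-s_C$, which is type 9. For $c=2$ there are two cases. Either $o=0$ and $t=-s_C+e$ for some $e\in E_C$, or $\tau=-1$ on $E_C$ and, as $|W|$ is even, $o=1$. These are types 6 and 7. In all cases there is no room for a second block meeting $E_C$.

\medskip\noindent\emph{Step 4: $p=q$ and $|T|\ge3$.}
We may assume that $C=T_+$ has two elements. Then $|E_C|$ is odd. By Step 1, for $g\in T_+$ and $g'\in T_-$ we have $g+g'=a\,s_C$ with some $a\ne0$.

The elements of $E_C$ lie in no closed block, so they lie in $\pm B(u_g)$. Hence $2a\in\Z$, and $s_C(u_g)$ is odd. As $a\,s_C(u_g)$ is an integer, so is $a$. By Lemma \ref{proj} there is $u\in Q$ with $g(u)+g'(u)=-|a|$, so $|a|\le2$. If $|a|=2$, then $\{g,g'\}$ is an edge, contrary to \eqref{three} and the parity of $|E_C|$.

So for fixed $g'$ the two elements of $T_+$ give $a=1$ and $a=-1$. This determines $g'$, and we get type 10.

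\medskip\noindent\emph{Step 5: the cores.}
Use the coordinates $x_i=e_i(u)$ and $y=g(u)$, and let $Q$ be defined by the vectors in a row of the table. For type 13 it is the pentagon with vertices $(-1,-1)$, $(0,-1)$, $(1,0)$, $(1,1)$, $(-1,0)$. For the other types
\[Q=\{(x,y):x\in R,\ -1\le y\le f(x)\},\]
where $f$ is affine, except that $f=1-|s_n|$ in type 10.

Here $R$ is the cube $[-1,1]^n$ cut by at most two inequalities. Each bounds a sum of some number $m$ of coordinates by an integer of parity different from $m$. The two hyperplanes do not meet within the cube. So $R$ is simple, and its vertices are vertices or edge midpoints of the cube.

Over a vertex of $R$ lie two vertices of $Q$, or one if $f=-1$ there. In type 10 there is also a vertex with $y=1$ over each edge midpoint with $s_n=0$. At each of these points all listed vectors are integers and exactly $n+1$ are tight. By Lemma \ref{crit} the cores are admissible.

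The cores visibly have defect one and no proper summand. They are pairwise not linearly isomorphic. Indeed, they are distinguished by $n$, $|T|$, the ratio of the heights, the inner vertices, and the position of $g+g'$ relative to these when $T=\{g,g'\}$.

\medskip\noindent\emph{Step 6: lattices.}
Let $\Delta$ be the lattice generated by the differences of the vertices of the dual of a core. The core's $\Lambda$ is dual to $\Delta$. If $R$ is not the whole cube, each $e_i^*$ is a difference of vertices of the facet $y=-1$. There is a vertical edge of length one, except in types 8 and 9. In those two types $y$ is odd at every vertex, and there is a vertical edge of length two. Together with a look at the polygons this gives
\[\Delta=\begin{cases}(2\Z)^n\times\Z&\text{in types 11, 12, and type 1 with }n=1,\\ \Z^n\times2\Z&\text{in types 8, 9},\\ \Z^{n+1}&\text{otherwise.}\end{cases}\]
So $\Lambda=M_0$ for unmarked cores. For marked cores $\Lambda/M_0$ has order two and is generated by $w_0/2$, and $w_0$ is odd at every vertex of the dual.

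For the free sum of $Y$ and $r$ segments we get $\Lambda/M_0=\mathbb F_2^{\mathcal I}$, with basis $w_i/2$. The point $\frac12\sum_{i\in\gamma}w_i$ is integral at the vertices of the dual exactly if $|\gamma|$ is even. Thus the possible lattices are the even codes. A linear automorphism preserves $Y$ and permutes the segments. It therefore acts on $\mathbb F_2^{\mathcal I}$ by a permutation of $1,\dots,r$, and every such permutation occurs.\qed

\section{Applications}

\subsection*{Low dimensions}

\begin{corollary}
For $d=2,3,4,5$ there are exactly $4,13,33,78$ isomorphism classes of simplicial reflexive $d$-polytopes of defect one.
\end{corollary}

\begin{proof}
In dimensions $2,3,4,5$ there are $2,4,3,5$ unmarked cores and $2,3,0,2$ marked cores. For $r=0,1,2,3$ there are $1,1,2,3$ classes of even codes in the unmarked case, and $1,2,4,8$ in the marked case. Allowing a factor $V_2$ or $\Vs_2$, the number of ways to add $0,1,2,3$ dimensions is $1,1,4,5$ for an unmarked core and $1,2,6,12$ for a marked one. Now apply Theorem \ref{small}.
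\end{proof}

\subsection*{Polytopes with many vertices}

\begin{proposition}\label{many}
A simplicial reflexive $d$-polytope with $3d-j$ vertices has defect at most $4j^2+12j$. If it is smooth, it has defect at most $2j$.
\end{proposition}

\begin{proof}
The set-up follows \cite{Obr08,AN16}. What removes the quadratic term in the smooth case is the double count in (i) below.

Choose a vertex $u$ of $Q$ at which the sum of all vertices of $P$ is $\le0$, and call $t(u)$ the \emph{level} of $t$. Let there be $d-j_0$ vertices of level zero and $d-j_1$ of positive level, so that $j=j_0+j_1$. Lemma \ref{edge}(a) gives $j_0\ge0$. The positive levels add up to at most $d$. Hence $j_1\ge0$, no level exceeds $j_1+1$, and at least $d-2j_1$ vertices have level one.

Call the fibres of $\nu$ on $B$ \emph{classes}. The level of a class is the level of its image. There are $d-j_0$ classes of level zero. Let $A$ be the union of the one-element classes of level zero, and put $B'=B\setminus A$. Then $|B'|\le2j_0$. Let $r=|B\cap S|$; the defect is at most $d-r$.

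Let $X$ be the set of vertices of level one that are not in the image of $\nu$. For $x\in X$ we have $x(\ph_b)\ge-1$ for all $b$. Put $\mu(I)=\sum_{b\in I}1/\alpha_b$ and $\mu_x=\mu(I(x))$. The positive coordinates of $x$ add up to $\mu_x-1\ge0$.

Let $K$ be a class with image $z$ of level $l$, and put $\hat z=z/(l+1)$. Then $\hat z(\ph_b)\ge-1$, with equality exactly for $b\in K$. If $c\in K\cap I(x)$, then $x=\hat z+(x-\hat z)$ vanishes at $u+\ph_c$. Its negative coordinates there are those in
\[I(x-\hat z)\supseteq I(x)\setminus K.\]
By Lemma \ref{edge}(a), \emph{for fixed $c$ these sets are pairwise disjoint.} We draw three conclusions.

\smallskip
(i) \emph{At most $(l+1)|K|$ vertices $x\in X$ have $I(x)\subseteq K$.}
Let $p$ be the sum of the positive coordinates of $\hat z$, so $p\ge\mu(K)-l/(l+1)$. Those outside $I(x-\hat z)$ are bounded by the coordinates of $x$. So those inside add up to at least $\delta_x:=p+1-\mu_x\ge1/(l+1)$. For each $c\in K$, disjointness gives $\sum\delta_x\le p$, the sum being over the $x$ with $c\in I(x)\subseteq K$. Multiplying by $1/\alpha_c$ and summing over $c$ gives
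\[\sum_x\mu_x\delta_x\le\mu(K)\,p.\]
Each term satisfies $\mu_x\delta_x=(\mu_x-1)\delta_x+\delta_x\ge p/(l+1)>0$, and $\mu(K)\le|K|$. The claim follows.

\smallskip
(ii) \emph{If $b,c\in I(x)$ lie in different classes, they determine $x$. If moreover $y=\nu(b)$ has level zero, then $y(\ph_c)\ge1$ and $\alpha_b\ge2$.}
The first claim is disjointness. Put $m=y(\ph_c)\ge0$. If $m=0$, then at $u+\ph_c$ both $x$ and $y$ would vanish and have a negative coordinate at $b$. So $m\ge1$. At $u+\ph_b$, the edge vector belonging to $c$ lies in $\lin(\ph_b,\ph_c)$, is annihilated by $y$, and has $x=-1$. It therefore equals $(\ph_c+m\ph_b)/(m+1)$. As $b$ is integral on it, $m+1$ divides $\alpha_b$.

\smallskip
(iii) \emph{At most $r+(d-r)/2+|B'|$ vertices $x\in X$ have $I(x)\cap A\ne\emptyset$.}
Let $b\in I(x)\cap A$ and $y=\nu(b)$. If $I(x)=\{b\}$, then $\mu_x\ge1$ forces $\alpha_b=1$ and $x=-b$. Otherwise, since the positive coordinates of $y$ add up to $1/\alpha_b$, (ii) gives $1\le\mu_x\le2/\alpha_b\le1$. Hence $\alpha_b=2$, $x=-b-y$, and $I(x)=\supp(x)=\supp(y)$. In this case $b$ determines $x$, and $b$ is not symmetric by Lemma \ref{edge}(b). So at most $(d-r)/2$ such $x$ have two elements of $A$ in $I(x)$.

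Finally, let $x\ne x'$ be of this second kind, with $I(x)\cap A=\{b\}$ and $I(x')\cap A=\{b'\}$. Then $u+\ph_b+\ph_{b'}$ is a vertex of $Q$, by Lemma \ref{edge}(a) applied to $\nu(b')$ at $u+\ph_b$. Both $x$ and $x'$ vanish there, with negative coordinates on $I(x)\setminus\{b\}$ and $I(x')\setminus\{b'\}$ respectively. These nonempty subsets of $B'$ are therefore disjoint. This proves (iii).

\smallskip
If $P$ is smooth, then $\alpha_b=l+1$ on a class of level $l$, and $\alpha_b$ divides $x(\ph_b)$. So for $x\in X$ the set $I(x)$ meets only classes of level zero, and by (ii) it lies in a single class (compare \cite[Lemma 5]{Obr08}). If this class lies in $A$, then $x=-b$. By (i), each class $K\subseteq B'$ of level zero accounts for at most $|K|$ vertices of level one. Each class of positive level accounts for at most one, namely its image. Thus $d-2j_1\le r+|B'|$, and $d-r\le2j$.

In general, at most $j_0$ vertices of level one lie in the image of $\nu$. Together with (i)--(iii) this gives
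\[d-2j_1\le j_0+2j_0(j_1+2)+\binom{2j_0}{2}+\frac{d+r}{2}+2j_0.\]
Hence $d-r\le4j_0j+12j_0+4j_1\le4j^2+12j$.
\end{proof}

\begin{corollary}\label{hexagons}
A simplicial reflexive $d$-polytope with $3d-j$ vertices splits into hexagons $V_2$ and a polytope of dimension at most $40j^2+121j$. If it is smooth, the latter dimension is at most $21j$.
\end{corollary}

\begin{proof}
The quantity $j$ is nonnegative and additive under splittings. It equals $n-2$ for $V_n$ and $n-1$ for $\Vs_n$. So a (pseudo-)del Pezzo factor other than $V_2$ has dimension at most twice its share of $j$. Let $j'$ be the share of $P_0$ and $k$ its defect. Theorem \ref{split} gives $\dim P_0\le j'+10k$. Now apply Proposition \ref{many} to $P_0$.
\end{proof}

Consequently, for each $j$ there are, over all dimensions $d$, only finitely many $\Q$-factorial Gorenstein toric Fano $d$-folds of Picard number $2d-j$ that do not have the del Pezzo surface of degree six as a factor.

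\begin{thebibliography}{AJP14}

\bibitem[AJP14]{AJP14} B. Assarf, M. Joswig, A. Paffenholz, \emph{Smooth Fano polytopes with many vertices}, Discrete Comput. Geom. 52 (2014), 153--194.

\bibitem[AN16]{AN16} B. Assarf, B. Nill, \emph{A bound for the splitting of smooth Fano polytopes with many vertices}, J. Algebraic Combin. 43 (2016); arXiv:1409.7303.

\bibitem[Bat94]{Bat94} V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. 3 (1994), 493--535.

\bibitem[Cas03]{Cas03} C. Casagrande, \emph{Centrally symmetric generators in toric Fano varieties}, Manuscripta Math. 111 (2003); arXiv:math/0210348.

\bibitem[Cas06]{Cas06} C. Casagrande, \emph{The number of vertices of a Fano polytope}, Ann. Inst. Fourier 56 (2006), 121--130.

\bibitem[Ewa88]{Ewa88} G. Ewald, \emph{On the classification of toric Fano varieties}, Discrete Comput. Geom. 3 (1988), 49--54.

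\bibitem[LZ91]{LZ91} J. Lagarias, G. Ziegler, \emph{Bounds for lattice polytopes containing a fixed number of interior points in a sublattice}, Canad. J. Math. 43 (1991), 1022--1035.

\bibitem[Nil05]{Nil05} B. Nill, \emph{Gorenstein toric Fano varieties}, Manuscripta Math. 116 (2005), 183--210.

\bibitem[Nil06]{Nil06} B. Nill, \emph{Classification of pseudo-symmetric simplicial reflexive polytopes}, Contemp. Math. 423 (2006); arXiv:math/0511294.

\bibitem[\O br08]{Obr08} M. \O bro, \emph{Classification of terminal simplicial reflexive $d$-polytopes with $3d-1$ vertices}, Manuscripta Math. 125 (2008), 69--79.

\bibitem[ST22]{ST22} H. Sato, S. Tsuzuki, \emph{Anti-flips of the blow-ups of the projective spaces at torus invariant points}, arXiv:2212.08803.

\bibitem[VK85]{VK85} V. Voskresenskij, A. Klyachko, \emph{Toroidal Fano varieties and root systems}, Math. USSR-Izv. 24 (1985), 221--244.

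\end{thebibliography}

\end{document}
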